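\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title{Angle structures on alternating link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume of a hyperbolic alternating link lies between two linear functions of its twist number $t$. The best coefficient is known in the upper bound. In the lower bound it is only known to lie between $v_8/2=1.83\ldots$ and $2v_3=2.02\ldots$

We prove that every hyperbolic alternating link complement has an ideal triangulation with a non-negative angle structure of volume at least $2v_3(t-2)-(v_8-v_3)/3$. If Casson's conjecture holds for non-negative angle structures, the best coefficient is therefore $2v_3$, and our additive constant is within $0.1$ of the best one. We do not prove Casson's conjecture, so this last conclusion is conditional.

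\begin{center}{\bf R\'esum\'e}\end{center}

Le compl\'ementaire de tout entrelacs altern\'e hyperbolique de nombre de twists $t$ poss\`ede une triangulation id\'eale munie d'une structure d'angles positifs ou nuls de volume au moins $2v_3(t-2)-(v_8-v_3)/3$. Sous r\'eserve de la conjecture de Casson pour ces structures, on en d\'eduit le coefficient optimal dans la minoration du volume due \`a Lackenby.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Volume and twist number}

Let $K\subset S^3$ be a hyperbolic alternating link. A \emph{twist region} of a diagram is a maximal string of bigons, or a crossing which lies on no bigon. The \emph{twist number} $\tw(K)$ is the number of twist regions in a prime, twist-reduced alternating diagram of $K$. It does not depend on the diagram \cite{DL,LP}. We write $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ for the volumes of the regular ideal tetrahedron and octahedron.

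Lackenby \cite{La} showed that $\tw(K)$ determines the volume up to a bounded factor. The best constants known to us are the following.

\begin{thm}[Agol--Storm--W.~Thurston \cite{AST}; Agol--D.~Thurston, appendix to \cite{La}]\label{known}
$$\frac{v_8}{2}\,(\tw(K)-2)\ \le\ \vol(S^3\setminus K)\ \le\ 10v_3\,(\tw(K)-1).$$
\end{thm}

The coefficient $10v_3$ is optimal. For two-bridge links, Gu\'eritaud and Futer \cite[Theorem B.3]{GF} obtained the lower bound $2v_3\tw(K)-2.7066$, and showed that it is asymptotically sharp. The best coefficient in the general lower bound therefore lies in $[v_8/2,2v_3]$. We would like to determine it.

\subsection{Angle structures}

A \emph{non-negative angle structure} on an ideal triangulation assigns a non-negative angle to each pair of opposite edges of each tetrahedron. The three angles of a tetrahedron must add up to $\pi$, and the angles around an edge to $2\pi$. The \emph{volume} of the structure is the sum over the tetrahedra of $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$, where $\Lambda(x)=-\int_0^x\log|2\sin s|\,ds$. Our main result is unconditional.

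\begin{thm}\label{main}
Let $K$ be a hyperbolic alternating link. Then $S^3\setminus K$ has an ideal triangulation with a non-negative angle structure of volume at least
$$2v_3\,(\tw(K)-2)-\frac{v_8-v_3}{3}.$$
\end{thm}

The link with hyperbolic volume is the following statement.

\begin{conj}\label{casson}
The volume of a non-negative angle structure on an ideal triangulation of a cusped hyperbolic 3-manifold $M$ is at most $\vol(M)$.
\end{conj}

For triangulations which admit a positive angle structure this is Casson's conjecture, see \cite{FG}. The form above drops that assumption, and so is formally stronger. For geometric triangulations the inequality follows from the concavity of the volume, by the work of Casson and Rivin \cite{Ri,FG}.

\begin{cor}\label{cond}
Assume Conjecture \ref{casson}. Then every hyperbolic alternating link satisfies
$$\vol(S^3\setminus K)\ \ge\ 2v_3\,(\tw(K)-2)-\frac{v_8-v_3}{3},$$
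and the best coefficient in the lower bound is exactly $2v_3$.
\end{cor}

This bound exceeds that of Theorem \ref{known} as soon as $\tw(K)\ge7$. For the Borromean rings it equals $7.236\ldots$, while their volume is $7.327\ldots$ The additive constant therefore cannot be improved by as much as $0.1$.

We thus fall short of determining the best coefficient unconditionally. What we prove is that no further information on alternating links is needed: any such link which violated the bound would disprove Conjecture \ref{casson}.

\subsection{The method}

We combine two known triangulations. The first has one tetrahedron for each corner of a diagram, and two finite vertices which must be collapsed. It is due to Weeks, D.~Thurston and Yokota, see \cite{We,Yo} and also \cite{Ad}. The second is the layered triangulation of Sakuma and Weeks \cite{SW}, and the angles we put on it come from \cite{GF}. Explicit angle structures have also been used to bound the volumes of weaving knots \cite{CKP}.

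On the first triangulation, angles can be obtained from a transportation problem between the vertices and the faces of the diagram. When there is no non-trivial Conway circle, a suitable solution gives each face a volume of at least $2v_3$, up to a bounded total loss. This fails for long sequences of nested Conway circles, where the layered triangulation is the efficient one. The main work is to pass from one triangulation to the other without losing volume, since the number of passages can be proportional to $\tw(K)$.

\subsection{Plan}

Section 2 contains preliminaries on ideal tetrahedra. In Section 3 we decompose the diagram and solve the transportation problem. The triangulation is built in Section 4, and its angles are chosen in Section 5. The volume is estimated in Section 6.

\section{Ideal tetrahedra}

\subsection{The volume function}

\emph{From now on angles are measured in units of $\pi/6$, and volumes in units of $v_3$.} The three angles of a tetrahedron add up to $6$, and those around an edge should add up to $12$.

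Let $[x,y,z]$ be the volume of the ideal tetrahedron with angles $x,y,z\ge0$. This function is non-negative and concave, and it vanishes when one of the angles does \cite{Ri}. We have
$$[2,2,2]=1,\qquad [1,2,3]=\tfrac56,\qquad [1,1,4]=\tfrac23 .$$
Set $g(b)=[b,1,5-b]$ for $0\le b\le5$, and set $\gamma=v_8/4v_3=0.90248\ldots$ The classical values $\Lambda(\pi/4)=v_8/8$, $\Lambda(\pi/12)=v_8/12+v_3/8$ and $\Lambda(5\pi/12)=v_8/12-v_3/8$ give
$$g(\tfrac92)=\tfrac58-\tfrac\gamma6,\qquad g(\tfrac72)=g(\tfrac32)=\tfrac58+\tfrac\gamma6,\qquad g(\tfrac52)=\tfrac14+\tfrac{2\gamma}3 .$$
Since $g$ is concave and $g(0)=0$, the function
$$h(s,s')=g(s)+g(s')-g(s+s')$$
is non-negative, and non-decreasing in each variable. We will use the constants
$$\kappa=\frac{4\gamma-1}{3}=0.86997\ldots,\qquad \rho=\kappa+\frac13=\frac{4\gamma}3=1.20330\ldots$$
In these units, the bound of Theorem \ref{main} is $2\tw(K)-4-\kappa$.

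\subsection{Collapsing finite vertices}

Consider a triangulation of a link complement $M$ with both ideal and finite vertices. For each finite vertex choose an edge joining it to an ideal vertex, and call these edges \emph{null}. Suppose that no triangle has two null sides.

Call a tetrahedron \emph{surviving} if it contains no null edge. Group the non-null edges into \emph{classes}, by identifying the two other sides of each triangle which has a null side.

\begin{lemma}\label{collapse}
Suppose that the surviving tetrahedra carry non-negative angles, and that these add up to $12$ on each class. Then they form an ideal triangulation of $M$ with a non-negative angle structure.
\end{lemma}

\begin{proof}
The dual 2-complex is a spine of $M$ minus one ball for each finite vertex. Removing the open 2-cells dual to the null edges connects each ball to a cusp, and leaves a spine $P$ of $M$.

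A tetrahedron contains at most two null edges, and if it contains two they are opposite. So $P$ is a simple polyhedron. Its true vertices correspond to the $n$ surviving tetrahedra, and its 2-components to the classes. Adding up all the angles shows that there are $n$ classes.

Each class meets a surviving tetrahedron, so each 2-component has non-empty boundary and Euler characteristic at most $1$. As $\chi(P)=0$, these characteristics add up to $n$. Hence all the 2-components are discs. The singular set of $P$ is then connected, so $P$ is a special spine. It is therefore dual to an ideal triangulation of $M$ \cite[Chapter 1]{Ma}.
\end{proof}

\section{Tangles}

\subsection{Decomposition of a diagram}

Fix a connected, reduced, prime alternating diagram of $K$. A \emph{tangle} is the part of the diagram inside a disc which contains at least one crossing, and whose boundary meets the diagram in four points. It has four \emph{ends} and four \emph{outer faces}.

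A \emph{basic polyhedron} is a simple 4-valent plane graph in which every edge cut with at least two vertices on each side has at least $6$ edges. By Conway's decomposition (\cite{Co}, see also \cite[\S4]{La}), each tangle is of one of the following kinds.
\begin{itemize}
\item A single crossing.
\item A \emph{row}, that is, a horizontal or vertical sum of at least two tangles. These are its \emph{members}, and none of them is a row in the same direction. The faces between consecutive members are its \emph{inner faces}. The two outer faces which meet all the members are its \emph{side faces}, and the other two are its \emph{end faces}.
\item A \emph{polyhedral} tangle. It is obtained from a basic polyhedron $B$ by deleting a vertex $v_0$ and substituting a tangle $T_v$ for each other vertex $v$. The four neighbours of $v_0$ are \emph{terminal}, and the remaining vertices are \emph{ordinary}. The \emph{inner faces} are the faces of $B$ which do not contain $v_0$.
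\end{itemize}

By flypes, we can arrange that in each row the members which are crossings are consecutive and lie at one end. A row is a \emph{twist} if all its members are crossings, \emph{pure} if none is, and \emph{mixed} otherwise. Twists, pure rows and polyhedral tangles are called \emph{cores}.

Define $t(T)=1$ if $T$ is a crossing or a twist. For a pure row or a polyhedral tangle, let $t(T)$ be the sum of the values of $t$ on its constituent tangles. For a mixed row, let $t(T)$ be $1$ plus the sum over the members which are not crossings.

Let $T=T_1$ be a mixed row. As long as $T_i$ is mixed, remove the crossing at its end to obtain $T_{i+1}$. This stops at a core $X=T_{k+1}$, and
\begin{equation}\label{count}
t(T)=t(X)+1+r,
\end{equation}
where $r$ is the number of indices $i<k$ such that $T_i$ and $T_{i+1}$ have different directions. If $X$ is a twist, it is perpendicular to $T_k$.

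\subsection{A transportation problem}

Consider a polyhedral tangle, and let $n+1$ be the number of vertices of $B$. There are $n-1$ inner faces.

At a terminal vertex $v$, the two corners which are not adjacent to the edge $v_0v$ lie in inner faces. Otherwise there would be a closed curve running along $v_0v$ and through an outer face, which splits the six other edges at $v_0$ and $v$ into two non-empty cuts. This is impossible, since each cut has at least $4$ edges.

\begin{lemma}\label{flow}
There are numbers $b_{vf}$, indexed by the corners of the inner faces of $B$, such that:
\begin{enumerate}
\item $b_{vf}=9/2$ if $v$ is terminal;
\item $0\le b_{vf}\le4$ and $\sum_f b_{vf}=12$ if $v$ is ordinary;
\item $\sum_v b_{vf}=12$ for each inner face $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ordinary vertices must supply $12(n-4)$ in total, which is what the inner faces require from them. Let $I$ be a set of inner faces, and let $\tau$ be the number of their corners at terminal vertices. Let $\Sigma$ consist of $I$ and the four outer faces, and let $c_v$ be the number of corners at $v$ which lie in $\Sigma$.

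An ordinary vertex is forced to send at least $4(c_v-1)_+$ to $I$. By the max-flow min-cut theorem, it suffices to check that these amounts add up to at most $12|I|-9\tau/2$, for every $I$. Put $\nu=\sum_v(c_v-1)_+$, the sum being over all the vertices. The vertex $v_0$ contributes $3$ to $\nu$, and the terminal vertices contribute $4+\tau$. The condition therefore reads
\begin{equation}\label{hall}
3|\Sigma|-\nu\ \ge\ 5+\tau/8 .
\end{equation}

Let $Z$ be the union of the closed faces in $\Sigma$, and let $e$ be the number of edges with both sides in $\Sigma$. Then $\chi(Z)=|\Sigma|+e-\nu$, so
$$3|\Sigma|-\nu=3\chi(Z)+2\nu-3e .$$
A \emph{gap} at a vertex of $Z$ is a maximal sequence of consecutive corners which are not in $\Sigma$. Give a gap with $j$ corners the weight $3-j$. Counting half of each edge at each of its endpoints, and inspecting the five possible configurations at a vertex, we find that $2\nu-3e$ is half the total weight.

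For each component $\Omega$ of $S^2\setminus Z$, let $w(\Omega)$ be the total weight of its gaps. Since $\chi(Z)$ is at least $2$ minus the number of these components,
$$3|\Sigma|-\nu\ \ge\ 6+\sum_\Omega\Big(\frac{w(\Omega)}2-3\Big).$$

Follow the faces of $\Omega$ along a boundary cycle. Their checkerboard colour changes $j-1$ times at a gap with $j$ corners, so $w(\Omega)$ is even. Moreover $w(\Omega)$ is at least the number of edges leaving the vertex set of $\overline\Omega$. This set has at least two elements and does not contain $v_0$. So $w(\Omega)\ge6$, unless $\overline\Omega$ contains every vertex but $v_0$ and $w(\Omega)=4$.

In this exceptional case each terminal vertex has a gap in $\Omega$, and that gap has weight exactly $1$. Both inner corners of each terminal vertex then lie in $\Omega$. Hence $\tau=0$, and no other component is exceptional, which gives (\ref{hall}). If no component is exceptional, (\ref{hall}) holds because $\tau\le8$.
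\end{proof}

We set $b_{vf}=0$ when $v$ is ordinary and $f$ is an outer face.

\section{The triangulation}

\subsection{Diagrams with holes}

We regard a mixed row as a \emph{hole}, that is, as a ball to be filled in later. The \emph{sites} of a core are the crossings and the holes obtained by decomposing it repeatedly, without entering the holes. They are the vertices of a 4-valent graph, whose edges we call \emph{segments}.

Direct each segment from its undercrossing to its overcrossing. Around each site, two incoming segments $o_1,o_2$ alternate with two outgoing segments $u_1,u_2$. The corner between $o_i$ and $u_j$ is the \emph{corner $ij$}.

A closed diagram with holes determines a triangulation of the complement of the link and the balls, as in \cite{We,Yo}. It has two finite vertices, $N$ above the diagram and $S$ below it. Its ideal vertices are named after segments.
\begin{itemize}
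\item Each corner carries a tetrahedron $(N,S,o_i,u_j)$. We call its edge $o_iu_j$ the \emph{arc} $a_{ij}$.
\item Consecutive corners of a face are glued along the triangle $(N,S,s)$, where $s$ is their common segment. Each face thus has its own edge $NS$, called its \emph{axis}.
\item At a crossing, $(N,o_1,u_j)$ is glued to $(N,o_2,u_j)$, and $(S,o_i,u_1)$ is glued to $(S,o_i,u_2)$. The four arcs become one edge, and $No_1=No_2$, $Su_1=Su_2$.
\item At a hole we attach four more tetrahedra, the \emph{cones} $(N,o_1,o_2,u_j)$ and $(S,u_1,u_2,o_i)$, glued along the triangles with the same names.
\end{itemize}
The free faces of the cones form the \emph{standard triangulation} of the four-punctured sphere which bounds the hole. Its edges are the four arcs and two \emph{diagonals}, $o_1o_2$ above and $u_1u_2$ below.

Given a core $X$, close it up with one more hole, the \emph{root}, which stands for the outside of $X$. The construction then triangulates the ball of $X$ minus its strings. We call the result the \emph{block} $R(X)$. Each block has its own vertices $N$ and $S$.

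\subsection{Filling a hole}\label{fill}

Let $T=T_1,\dots,T_{k+1}=X$ be as in (\ref{count}). Using the direction of $T_i$, name the slopes on the spheres of $T_i$ and $T_{i+1}$ as follows. The arcs in the side faces of $T_i$ have slope $0$, those in its end faces have slope $\infty$, and the standard diagonals have slope $1$.

The region between the two spheres is a product. Because of the half twist, slope $s$ on the inner sphere is slope $s+1$ on the outer one. Seen from the outside, the two standard triangulations thus have slopes $(0,1,\infty)$ and $(1,2,\infty)$. For $i<k$ we join them by a \emph{layer} of two tetrahedra, as in \cite{SW}. Each of these has an edge of slope $0$ opposite to one of slope $2$, and contains all four edges of slopes $1$ and $\infty$.

The incoming segments of the root of $X$ are the outgoing segments of $X$. So the boundary of $R(X)$ has slopes $(-1,0,\infty)$ for $X$, that is, $(0,1,\infty)$ for $T_k$. We glue it directly to the standard triangulation of the sphere of $T_k$. The holes of $X$ are then filled in the same way.

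\subsection{The whole link}\label{whole}

Suppose first that the diagram has a bigon. Let $Y$ be the twist region containing it, and let $T$ be the complementary tangle. If $T$ is a row parallel to $Y$, we flype its members which are crossings into $Y$. Since $K$ is not a $(2,m)$-torus link, what remains of $T$ is a core, or a mixed row perpendicular to $Y$.

If there is no bigon, repeated decomposition leads to a polyhedral tangle whose constituents are all crossings. Let $Y$ be one of these crossings. Its complement $T$ is then polyhedral.

This leaves two cases.
\begin{itemize}
\item[(A)] \emph{$T$ is a core.} We use the closed diagram whose sites are those of $T$ and the crossings of $Y$, and we fill its holes. We choose one crossing of $Y$ and call it the \emph{root crossing}.
\item[(B)] \emph{$T$ is a mixed row perpendicular to the twist $Y$.} We use the block $R(Y)$. Its root is the hole $T$, which we fill.
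\end{itemize}

Crossings which are members of the same row are twist equivalent. The number of twist equivalence classes is $\tw(K)$, and it is not changed by flypes \cite{DL,LP}. So in both cases
\begin{equation}\label{tw}
\tw(K)\le t(T)+1 .
\end{equation}

\section{The angles}

\subsection{Shares and levels}

We give each tangle a system of \emph{shares}: each of its four ends gives a non-negative amount to each of the two adjacent faces, and these two amounts add up to $3$. We also give each face $f$ a \emph{level} $p_f\in\{0,1,2\}$.

\medskip\noindent\emph{Blocks.} In a block $R(X)$, let $F_{ij}$ be the face at the corner $ij$ of the root. Choose the numbering so that $F_{11}$ and $F_{22}$ are the end faces of the mixed row to whose sphere the block is glued. Each end of $X$ gives $3$ to $F_{11}$ or to $F_{22}$. The face $F_{22}$ has level $2$, and the three other outer faces have level $0$. Note that if $X$ is a twist, $F_{11}$ and $F_{22}$ are its side faces.

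\medskip\noindent\emph{Case (A).} The tangle $T$ and the crossings of $Y$ form a cyclic chain (in either direction, if $Y$ is a single crossing). Each of their ends gives $3$ to the face between two consecutive terms of the chain. All the faces which are not interior to $T$ have level $0$.

\medskip\noindent\emph{Twists and pure rows.} The ends of the row keep their shares. Every other end of a member gives $3$ to the inner face and $0$ to the side face. Inner faces have level $0$ in a twist, and level $2$ in a pure row.

\medskip\noindent\emph{Polyhedral tangles.} Inner faces have level $1$. At a terminal vertex, the end leading to $v_0$ keeps its shares and the opposite end gives $(3/2,3/2)$. The two other ends give $3$ to the inner face and $0$ to the outer face.

At an ordinary vertex $v$, number the faces $1,\dots,4$ cyclically. Let $\sigma_j$ be the system in which the face $j$ receives $0+0$, the opposite face receives $2+2$, and the two others receive $3+1$. We use the convex combination
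$$\sum_j\lambda_j\sigma_j,\qquad \lambda_j=1-b_{vj}/4,$$
with $b$ as in Lemma \ref{flow}. In this way each inner face $f$ receives $b_{vf}$ from $T_v$.

\medskip
At a site, let $b_{ij}\le6$ be the sum of the two shares at the corner $ij$. These numbers add up to $12$ around each site, and around each face which does not meet a root. An immediate induction gives the following.

\begin{lemma}\label{outer}
The sites of a core give an outer face nothing except the two shares of the adjacent ends of the core. These two shares belong to different sites, unless the face is an end face of a row whose member at that end is a site.
\end{lemma}

\subsection{Crossings and holes}

Consider a site which is not a root, and a corner $ij$ lying in a face $f$. Give its tetrahedron
\begin{itemize}
\item the angle $b_{ij}$ at $NS$ and $a_{ij}$,
\item the angle $p_f-\eta_{ij}$ at $Nu_j$ and $So_i$,
\item the angle $6-b_{ij}-p_f+\eta_{ij}$ at $No_i$ and $Su_j$.
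\end{itemize}
At a crossing we take $\eta=0$. At a hole we will take $\sum\eta_{ij}=2$.

The cone $(N,o_1,o_2,u_j)$ gets the angle $\alpha_j=\eta_{1j}+\eta_{2j}$ at $Nu_j$, and angles $X_{ij}$ at $No_i$. The cone $(S,u_1,u_2,o_i)$ gets the angle $\beta_i=\eta_{i1}+\eta_{i2}$ at $So_i$, and angles $Y_{ij}$ at $Su_j$. We require
$$X_{1j}+X_{2j}=6-\alpha_j,\qquad \sum_jX_{ij}=\sum_j(b_{ij}-\eta_{ij}),$$
$$Y_{i1}+Y_{i2}=6-\beta_i,\qquad \sum_iY_{ij}=\sum_i(b_{ij}-\eta_{ij}).$$
These equations have a unique solution for each choice of $x=X_{21}$ and $y=Y_{12}$.

The total angle at each diagonal is then $2$. The total angle at $a_{ij}$ is $b_{ij}+X_{3-i,j}+Y_{i,3-j}$. By substitution, it equals $A=b_{11}+x+y$ at $a_{11}$ and $a_{22}$, and it equals $16-A$ at $a_{12}$ and $a_{21}$. We want the following.
\begin{itemize}
\item[$(*)$] \emph{Seen from outside a mixed row, the angle is $2$ at the diagonals, $10$ at the arcs in its side faces, and $6$ at the arcs in its end faces.}
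\end{itemize}

Each hole is an ordinary or a terminal constituent of a polyhedral tangle, or an end member or a middle member of a pure row. We choose the parameters from the table below, up to renumbering the segments and exchanging $(N,o)$ with $(S,u)$. Corners are listed in the order $11,12,21,22$, and $C$ is the total volume of the four cones.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c|c}
 & b & \eta & (x,y) & A & C\\ \hline
\text{ordinary} & (4,4,4,0) & (\frac23,\frac23,\frac23,0) & (1,1) & 6 & 2[\frac43,\frac{11}3,1]+2[\frac23,3,\frac73]>2.89\\
\text{ordinary} & (4,4,4,0) & (\frac23,\frac23,\frac23,0) & (3,3) & 10 & 2[\frac43,\frac53,3]+2[\frac23,5,\frac13]>2.43\\
\text{terminal} & (\frac92,\frac92,s,3-s) & (1,1,0,0) & (\frac12,1) & 6 & g(\frac92)+g(\frac52)+[2,3,1]\\
\text{end} & (6,s,s',6-s-s') & (2,0,0,0) & (2,2) & 10 & 2\,[2,2,2]=2\\
\text{middle} & (6,0,0,6) & (2,-1,-1,2) & (2,2) & 10 & 4\,[1,2,3]=\frac{10}3
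\end{array}$$
Here $s,s'\in[0,3]$. The cones which do not appear in the last column have angles $(0,\frac12+s,\frac{11}2-s)$ in the terminal case, and $(0,2+s,4-s)$ and $(0,2+s',4-s')$ in the end case. So all the angles of the cones are non-negative.

Let us check that $(*)$ can be achieved.
\begin{itemize}
\item For an ordinary hole with shares $\sigma_j$, one of the first two lines gives $(*)$. For general shares we take the convex combination of these four solutions with coefficients $\lambda_j$. Then $\eta=b/6$, and $C>2.43$ by concavity.
\item For a terminal hole, we number the two inner corners so that the corner $11$ lies in an end face of the hole.
\item A hole which is a member of a row is perpendicular to that row. So the corner $11$, which lies in an inner face of the row, lies in a side face of the hole.
\end{itemize}

We make one exception. Suppose that in a block $R(X)$ the core $X$ is a pure row, that $F_{22}$ is an end face of $X$, and that the member at this end is a hole. That hole has $b=(6,0,0,6)$. We use the line ``middle'' for it, and call it \emph{exceptional}.

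Apart from this exception, the table shows the following.
\begin{itemize}
\item[$(**)$] \emph{At a corner of a site of a core which lies in an outer face of that core, either $\eta=0$, or $\eta=-1$ and $b=0$.}
\end{itemize}

The corner tetrahedra have non-negative angles. This is clear when $\eta=-1$ and $b=0$, so we leave those corners aside. In a face of level $0$ we have $\eta=0$ and $b\le6$. In a face of level $1$ we have $0\le\eta\le1$ and $b\le9/2$. In a face of level $2$, Lemma \ref{outer} shows that either $b\le3$ and $\eta=0$, or $b=6$ and $\eta=2$.

For a segment $s$, let $P(s)$ be the sum of the levels of the two adjacent faces. The next lemma is a direct consequence of the definitions.

\begin{lemma}\label{poles}
Each site contributes $P(u_j)$ to the angle at $Nu_j$. A hole contributes $12-P(o_i)$ at $No_i$. A crossing contributes $12-P(o_1)-P(o_2)$ at the edge $No_1=No_2$. The same statements hold with $(N,o)$ and $(S,u)$ exchanged.
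\end{lemma}

Each segment is outgoing at one site and incoming at another. So, away from the roots, the total angle is $12$ at every edge $Ns$ or $Ss$. It is also $12$ at the axes and at the arcs of the crossings.

\subsection{Layers}

Suppose that $(*)$ holds for $T_i$, with $i<k$. Give both tetrahedra of the next layer the angle $2$ at slopes $0$ and $2$, the angle $a$ at slope $1$, and the angle $4-a$ at slope $\infty$.

The edges of slope $0$ are now closed up, with total angle $12$. The edges which have slopes $0,1,\infty$ for $T_{i+1}$ have angles $2+2a$, $2$ and $14-2a$. So $(*)$ holds for $T_{i+1}$ if we take $a=4$ when $T_i$ and $T_{i+1}$ are parallel, and $a=2$ when they are perpendicular. In the second case both tetrahedra are regular. The layers of the hole thus have total volume $2r$, with $r$ as in (\ref{count}).

\subsection{Roots}

In each block, declare the edges $No_1$ and $Su_1$ of the root to be null. The only surviving tetrahedron at the root is that of the corner $22$. Give it the angle $6$ at $NS$ and $a_{22}$, and $0$ at its other edges.

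In case (A), declare also the edges $No_1=No_2$ and $Su_1=Su_2$ of the root crossing to be null. No tetrahedron at this crossing survives. In all cases, no triangle has two null sides.

\begin{prop}\label{structure}
The surviving tetrahedra form an ideal triangulation of $S^3\setminus K$ with a non-negative angle structure.
\end{prop}

\begin{proof}
We prove the following by induction, starting from the innermost blocks. \emph{In a block with its holes filled, the six boundary edges lie in distinct classes. These classes have angle $2$ for the diagonals, $10$ for $a_{12}$ and $a_{21}$, and $6$ for $a_{11}$ and $a_{22}$. All other classes have angle $12$.}

Under the gluing of Section \ref{fill}, these boundary angles are added to the angles $10$, $2$ and $6$ of $(*)$, respectively. So we may assume that the six edges of each hole of $X$ lie in distinct classes, each with angle $12$ as long as no tetrahedron at a site of $X$ has been discarded.

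The triangles at the root which have a null side produce the following identifications, where $x_{ij}$ is the axis of $F_{ij}$:
$$\{a_{11},x_{11},x_{12},x_{21},Nu_1,So_1\},\quad \{a_{12},Nu_2\},\quad \{a_{21},So_2\},\quad \{o_1o_2,No_2\},\quad\{u_1u_2,Su_2\}.$$
By Lemma \ref{poles}, the sites of $X$ contribute $6+0+0+12+12=30$ to the first of these classes, and $10,10,2,2$ to the others. The edge $a_{22}$ has angle $6$, and $x_{22}$ has angle $6+6$.

It remains to discard the tetrahedra at the sites of $X$ which contain a null edge. By Lemma \ref{poles}, their angles at each null edge add up to $0$, so they all vanish. Such a tetrahedron contributes nothing at the opposite edge. For each of its two faces containing the null edge, it contributes exactly $6$ to the two other sides of that face. There are two kinds of such faces.

First, there are the four triangles $(N,S,o_1)$ and $(N,S,u_1)$ along which the sites of $X$ are glued to the root. Each of them lowers the angle of the first class by $6$, which leaves $30-24=6$.

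Every other such face lies between two tetrahedra of one site, and identifies an arc of that site with an edge issuing from $N$ or $S$. If the arc occurs in only one such face, it brings an angle $12$ to the class of that edge, and the two tetrahedra remove $6+6$.

An arc occurs in two such faces only if its corner tetrahedron contains both null edges. It then joins the first class, and brings an angle $12$. The whole contribution of that corner tetrahedron has already been removed with the faces of the first kind, and its two neighbours remove $6+6$.

So the faces of the second kind leave the angle of each class unchanged, and never merge two boundary classes. This completes the induction.

In case (B), the boundary angles of $R(Y)$ are exactly those required by $(*)$ for the hole $T$.

In case (A), the root crossing produces a single class. It contains the arc of that crossing, the four adjacent axes, and the edges $Nu_1,Nu_2,So_1,So_2$. The other sites contribute $12$ to the four axes together, and $12$ to each of the last four edges. There are now eight faces of the first kind, and those of the second kind are treated as before. The angle of this class is $60-48=12$.

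In both cases Lemma \ref{collapse} applies.
\end{proof}

The tetrahedra which we discarded at sites had a zero angle, hence zero volume. We may therefore keep them in the estimates below.

\section{The volume}

Let $T$ be a core or a site. Let $W(T)$ be the volume of all the tetrahedra at its sites and inside its holes, \emph{except} the corner tetrahedra of its sites which lie in outer faces of $T$. For an outer face $f$, let $G_f(T)$ be the volume of the excluded tetrahedra which lie in $f$.

\begin{prop}\label{estimate}
\begin{enumerate}
\item For a core $X$ we have $W(X)\ge2t(X)-2-\ell$, where $\ell=0$ for a twist, $\ell=2\kappa-\frac43$ for a pure row, and $\ell=\kappa$ for a polyhedral tangle. In all cases $\ell\le\kappa$.
\item A block $R(X)$ with its holes filled has volume at least $2t(X)-\rho$.
\item The filling of a hole $T$ has volume at least $2t(T)-2-\rho$. Hence $W(T)\ge2t(T)-2-\rho+C$.
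\end{enumerate}
\end{prop}

The proof is by induction on the number of crossings. Statement 3 follows from statement 2 and (\ref{count}), since the layers have volume $2r$. Statement 1 is trivial for a twist. We treat the remaining cases in turn.

\subsection{Pure rows}

Let $X$ have members $M_1,\dots,M_d$, and let $s_i\in\{1,2\}$ be the number of inner faces adjacent to $M_i$. Then
$$2t(X)-2-W(X)=\sum_i\Big(2t(M_i)-2-W(M_i)+s_i-\sum_{f\text{ inner}}G_f(M_i)\Big).$$

If $M_i$ is a core, Lemma \ref{outer} and $(**)$ give $G_f(M_i)=2\,[3,2,1]=\frac53$ for each adjacent inner face. Its term is therefore at most $\kappa-\frac23s_i$.

If $M_i$ is a hole, its term is at most $\rho-C+s_i$. This equals $\kappa-\frac23$ for an end member, and $\kappa-1$ for a middle member.

So the two end members contribute at most $\kappa-\frac23$ each, and the other terms are negative. This proves statement 1 for pure rows. If one end member is exceptional, the estimate improves by $\frac{10}3-2=\frac43$.

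\subsection{Polyhedral tangles}

We use the notation of Lemma \ref{flow}. All sums over $f$ are over inner faces.

\begin{lemma}\label{faces}
$\displaystyle\sum_f\sum_v g(b_{vf})\ge2(n-1)-\kappa$.
\end{lemma}

\begin{proof}
An inner face has at most two terminal corners, since $3\cdot\frac92>12$. By concavity, the sum over its other corners is smallest when all the $b_{vf}$ but one are equal to $0$ or $4$. For a face with $0$, $1$ or $2$ terminal corners, $\sum_vg(b_{vf})$ is therefore at least
$$3g(4)=2,\qquad g(\tfrac92)+g(4)+g(\tfrac72)=\tfrac{23}{12}>2-\tfrac\kappa8,\qquad 2g(\tfrac92)+g(3)=2-\tfrac\kappa4,$$
respectively. There are eight terminal corners in all.
\end{proof}

\begin{lemma}\label{vertices}
For each vertex $v\ne v_0$,
$$W(T_v)+\sum_fG_f(T_v)\ \ge\ 2t(T_v)-2+\sum_fg(b_{vf}).$$
\end{lemma}

\begin{proof}
If $T_v$ is a crossing, this is an equality.

\medskip\noindent\emph{Cores.} Let $s,s'$ be the two shares which $T_v$ gives to an inner face $f$. By Lemma \ref{outer} and $(**)$, the difference $G_f(T_v)-g(b_{vf})$ is non-negative. It equals $h(s,s')$ if $T_v$ is polyhedral, or if $f$ is a side face of the row $T_v$. We need the sum of these differences to be at least $\ell$. For a twist there is nothing more to prove.

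If $v$ is terminal, its two inner faces are adjacent, so the difference is $h(s,s')$ for at least one of them. This gives $h(3,\frac32)=\frac56+\frac\gamma3>\kappa$.

Suppose that $v$ is ordinary and $T_v$ is polyhedral. The sum of $g$ over the eight shares is $\frac{14}3$ for each $\sigma_j$, so by concavity it is always at least $\frac{14}3$. On the other hand $\sum_fg(b_{vf})\le4g(3)=\frac{10}3$. The gain is at least $\frac43>\kappa$.

Suppose that $v$ is ordinary and $T_v$ is a pure row, with side faces $1$ and $3$. Both shares in the face $1$ are at least $\lambda_2+2\lambda_3+\lambda_4=1+\lambda_3-\lambda_1$. Both shares in the face $3$ are at least $1+\lambda_1-\lambda_3$. One of these two faces thus gives at least $h(1,1)=\frac12>2\kappa-\frac43$.

\medskip\noindent\emph{Holes.} By statement 3, we need
$$C-\sum_f\big(g(b_{vf})-G_f(T_v)\big)\ge\rho .$$
If $v$ is terminal, the left-hand side is
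$$C-2g(\tfrac92)=g(\tfrac52)+\tfrac56-g(\tfrac92)=\tfrac{11}{24}+\tfrac{5\gamma}6 .$$
This exceeds $\rho=\frac{4\gamma}3$, because $\gamma<\frac{11}{12}$.

If $v$ is ordinary, the second angle of each corner tetrahedron has been lowered from $1$ to $1-b/6$. In radians, the derivative of $\Lambda(b)+\Lambda(p)+\Lambda(\pi-b-p)$ with respect to $p$ is $\log(\sin(b+p)/\sin p)\le-\log\sin p$. The loss at the corner is therefore at most
$$\delta(b)=\frac1{v_3}\int_{\frac\pi6(1-\frac b6)}^{\frac\pi6}-\log\sin p\,dp .$$
The function $\delta$ is convex, with $\delta(0)=0$ and $\delta(4)=0.385\ldots$ Since the four values of $b$ lie in $[0,4]$ and add up to $12$, the total loss is at most $3\delta(4)<1.16$. Finally $2.43-1.16>\rho$.
\end{proof}

Summing Lemma \ref{vertices} over the $n$ vertices, and using Lemma \ref{faces}, we obtain
$$W(X)\ \ge\ 2t(X)-2n+2(n-1)-\kappa .$$
This is statement 1 for polyhedral tangles.

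\subsection{Blocks}

If $R(X)$ has no exceptional hole, Lemma \ref{outer} gives $G_{F_{22}}(X)=2\,[3,2,1]=\frac53$. The volume of the block is then at least
$$2t(X)-2-\kappa+\tfrac53=2t(X)-\rho .$$
If there is an exceptional hole, the improved estimate for pure rows gives a volume of at least $2t(X)-(2\kappa-\frac23)$. This is larger than $2t(X)-\rho$, since $\kappa<1$. The proof of Proposition \ref{estimate} is complete. \qed

\subsection{Proof of Theorem \ref{main}}

Take the triangulation and the angle structure of Proposition \ref{structure}, and let $T$ and $Y$ be as in Section \ref{whole}.

In case (A) the volume is at least $W(T)\ge2t(T)-2-\kappa$. In case (B) the block $R(Y)$ has volume $\frac53$, so the total is at least
$$\tfrac53+2t(T)-2-\rho\ >\ 2t(T)-2-\kappa .$$
By (\ref{tw}), the volume is at least $2\tw(K)-4-\kappa$ in both cases. Since $\kappa v_3=(v_8-v_3)/3$, this proves the theorem. \qed

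\medskip
The inequality of Corollary \ref{cond} follows by applying Conjecture \ref{casson} to this structure. The two-bridge links of \cite[Theorem B.3]{GF} show that no larger coefficient is possible.

\section{Remarks and questions}

\subsection{The missing step}

Corollary \ref{cond} uses Conjecture \ref{casson} only for the triangulations of Section 4. For two-bridge links, the corresponding step is carried out in \cite{GF} by showing that the volume attains its maximum at a positive angle structure. We have no such statement here. Our triangulations can contain tetrahedra which are forced to be flat, for instance at the bigons of the twists, and we do not control the other tetrahedra at the maximum.

\subsection{The additive constant}

The constant $\kappa$ comes from the eight terminal corners in Lemma \ref{faces}. The estimate for a face is weakest when the face has two terminal corners. In the diagram of the Borromean rings, this happens for all four inner faces.

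\begin{question}
Is $\vol(S^3\setminus K)-2v_3\tw(K)$ smallest, among hyperbolic alternating links, for the Borromean rings?
\end{question}

\end{document}
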